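\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\MNSym{{\mathfrak M}{\rm NSym}}
\def\MSym{{\mathfrak M}{\rm Sym}}
\def\mQSym{{\mathfrak m}{\rm QSym}}
\def\mSym{{\mathfrak m}{\rm Sym}}
\def\QSym{{\rm QSym}}
\def\NSym{{\rm NSym}}
\def\Sym{{\rm Sym}}
\def\rev{{\rm rev}}
\def\Z{\mathbb Z}

\title[Short proofs of $K$-theoretic antipode formulas]
{Short proofs of the antipode formulas for some $K$-theoretic Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 05E05}

\begin{document}

\begin{abstract}
Patrias found combinatorial formulas for the antipodes of Lam and
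Pylyavskyy's $K$-theoretic symmetric, quasisymmetric, and noncommutative
symmetric functions. The coefficients count mergings of ribbons and restricted
plane partitions. We give short, self-contained proofs of all of these
formulas. The mergings come from a substitution that exchanges the numerator
and denominator of a fraction, and the plane partitions come from applying
$1=(1-x)+x$ to one row of a determinant.
\end{abstract}

\maketitle

\section{Introduction}

The antipode of a Hopf algebra is determined by its product and coproduct, but
extracting an explicit formula from them usually involves much cancellation.
For the symmetric functions ($\Sym$), quasisymmetric functions ($\QSym$), and
noncommutative symmetric functions ($\NSym$), a single term survives: in the
Schur, fundamental, and ribbon bases, the antipode transposes a shape and
attaches a sign.

Building on Buch's set-valued tableaux \cite{Buc}, Lam and Pylyavskyy \cite{LP}
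constructed $K$-theoretic analogues of these Hopf algebras, which form two dual
pairs $(\mQSym,\MNSym)$ and $(\mSym,\MSym)$. Patrias \cite{Pat} determined all
four antipodes. Her coefficients count mergings of ribbons for the first pair
and restricted plane partitions for the second.

Patrias proves the merging formula by two inductions, one tracking five kinds
of terms with binomial coefficients and the other cancelling among three kinds
of mergings. Benedetti and Sagan \cite[Section 6]{BS} reprove it by applying a
sign-reversing involution to Takeuchi's formula. Both proofs start from product
and coproduct rules in the $K$-theoretic bases. For the plane partition
formula, Patrias uses the theory of linear multi-extensions, Lenart's two
transition formulas between Schur functions and Grothendieck polynomials
\cite{Len}, and a bijection on pairs of elegant fillings. Related antipode and
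duality formulas have since been obtained through Hopf algebras of labeled
posets \cite{LM} and Schur operators \cite{Yel}, and related Grothendieck
expansions through uncrowding \cite{PPPS} and free fermions \cite{IMS}.

In this paper, we derive Patrias's formulas from the definitions of the
functions involved. The antipode inverts any ordered product
$f(x_1)f(x_2)\cdots$. The multi-fundamental quasisymmetric functions are
generated by such a product, with
\[
f(t)=(1-ta)^{-1}(1+t+tb)
\]
for noncommuting letters $a$ and $b$. The substitution $a\mapsto-1-b$,
$b\mapsto-1-a$ inverts this fraction, and that is the merging formula. The
argument needs no induction, no cancellation of combinatorial objects, no
product or coproduct rule for the basis, and not even the classical antipode
formula in $\QSym$. A second choice of $f$ gives the antipode of every
set-valued $P$-partition generating function. The plane partition formula then
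follows from a two-term recurrence, without passing through Schur functions.

\begin{remark}
We use no result of \cite{Pat}. From \cite{LP} we quote only the dualities that
identify the bases of $\MNSym$ and $\MSym$. The devices we use are classical,
and we credit each where it appears; what we offer as new is their application
to these formulas. Statements in \cite{Pat} are numbered as in the arXiv
version.
\end{remark}

After the lemma on ordered products in Section~\ref{sec:basics}, we prove the
merging formulas, Theorems~\ref{thm:L} and~\ref{thm:R}, in
Section~\ref{sec:Q}. Section~\ref{sec:P} treats multiset-valued partitions and
contains Theorem~\ref{thm:P}. We recall $\mSym$ and $\MSym$ in
Section~\ref{sec:Sym}, and we finish in Section~\ref{sec:anti} with their
antipodes, Theorems~\ref{thm:J} and~\ref{thm:G}.

\section{The antipode of an ordered product}\label{sec:basics}

We work over $\Z$ and write $x=(x_1,x_2,\ldots)$. The ring $\mQSym$ consists of
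all quasisymmetric power series in $x$, with no bound on the degree. Its counit
$\epsilon$ takes the constant term. Its coproduct is $\Delta(F)=F(x,y)$, where
the variables $y_1,y_2,\ldots$ are placed after all of the $x_i$. Being the
completion of the connected graded bialgebra $\QSym$, it has an antipode $S$,
which acts on each homogeneous component separately. The defining property is
\begin{equation}\label{eq:axiom}
m\circ(S\otimes{\rm id})\circ\Delta=\eta\circ\epsilon
=m\circ({\rm id}\otimes S)\circ\Delta,
\end{equation}
where $m$ is the product and $\eta$ is the unit. See \cite{GR} for background.

Let $A$ be the ring of polynomials in finitely many noncommuting letters. We
use power series in $x$ with coefficients in $A$, where the $x_i$ commute with
everything. Such a series can be written as a sum $\Phi=\sum_w\Phi_w\,w$ over
words. If every $\Phi_w$ lies in $\mQSym$, we set
$S(\Phi)=\sum_wS(\Phi_w)\,w$.

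The following lemma is a form of the standard fact that an antipode inverts
grouplike elements. Products of this kind are familiar from the noncommutative
Cauchy identity \cite{GKLLRT} and from the work of Fomin and Kirillov
\cite{FK}.

\begin{lemma}\label{lem:inv}
Let $f(t)=1+f_1t+f_2t^2+\cdots\in A[[t]]$ and $\Phi=f(x_1)f(x_2)\cdots$. Then
every $\Phi_w$ lies in $\mQSym$, and
\[
S(\Phi)=\Phi^{-1}=\cdots f(x_2)^{-1}f(x_1)^{-1}.
\]
\end{lemma}

\begin{proof}
For $i_1<\cdots<i_r$, the coefficient of $x_{i_1}^{k_1}\cdots x_{i_r}^{k_r}$ in
$\Phi$ is $f_{k_1}\cdots f_{k_r}$, which gives quasisymmetry. Since
$\Phi(x,y)=\Phi(x)\Phi(y)$, we have
$\Delta(\Phi_w)=\sum_{uv=w}\Phi_u\otimes\Phi_v$. Thus \eqref{eq:axiom} gives
$\sum_{uv=w}S(\Phi_u)\Phi_v=\epsilon(\Phi_w)$ for every $w$, that is,
$S(\Phi)\Phi=1$.
\end{proof}

\section{The Hopf algebras $\mQSym$ and $\MNSym$}\label{sec:Q}

\subsection{Ribbons, words, and mergings}

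Since $S(1)=1$, we need only consider nonempty compositions. We draw
$\alpha=(\alpha_1,\ldots,\alpha_k)$ as the ribbon with row lengths
$\alpha_1,\ldots,\alpha_k$ from bottom to top. Walking along it from its
southwest end, we record $a$ for each step right and $b$ for each step up. This
gives the word
\[
u_\alpha=u_\alpha(a,b)=a^{\alpha_1-1}b\,a^{\alpha_2-1}b\cdots b\,a^{\alpha_k-1}
\]
of length $|\alpha|-1$, and every word in $a$ and $b$ arises exactly once.
Reversing $u_\alpha$ gives the word of
$\rev(\alpha)=(\alpha_k,\ldots,\alpha_1)$. Reversing it and exchanging $a$ with
$b$ gives the word of the transposed ribbon $\omega(\alpha)$.

\begin{definition}
A merging of $\alpha$ is a choice of some of the $|\alpha|-1$ edges shared by
two boxes, followed by the fusion of the two boxes at each chosen edge. We
write $M_{\alpha,\beta}$ for the number of mergings of $\alpha$ that produce
the ribbon $\beta$.
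\end{definition}

Fusing two boxes deletes the step between them. Hence $M_{\alpha,\beta}$ counts
the ways to obtain $u_\beta$ by deleting letters from $u_\alpha$, and so
\begin{equation}\label{eq:M}
u_\alpha(1+a,1+b)=\sum_\beta M_{\alpha,\beta}\,u_\beta
\qquad\text{and}\qquad
M_{\omega(\alpha),\beta}=M_{\alpha,\omega(\beta)}.
\end{equation}
The first identity is the Magnus expansion of a word \cite[Chapter 6]{Lot}.

\subsection{A product formula for the multi-fundamental functions}

For finite nonempty sets or multisets $I,J$ of positive integers, $I\le J$
means $\max I\le\min J$, and $I<J$ means $\max I<\min J$. We write
$x^I=\prod_{i\in I}x_i$.

\begin{definition}
For a composition $\alpha$ of $n$, the multi-fundamental quasisymmetric
function is $\tilde L_\alpha=\sum x^{I_1}\cdots x^{I_n}$. The sum is over
sequences of finite nonempty sets $I_1\le\cdots\le I_n$ with $I_k<I_{k+1}$
whenever the $k$th letter of $u_\alpha$ is $b$.
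\end{definition}

Note that $\tilde L_\alpha$ has no terms of degree below $|\alpha|$, so each
monomial in $x$ receives only finitely many contributions in the sums below.

\begin{lemma}\label{lem:prod}
Let $c=1+a+b$ and $f(t)=(1-ta)^{-1}(1+t+tb)$. Then
\[
1+\sum_\alpha\tilde L_\alpha\,u_\alpha\,c=f(x_1)f(x_2)\cdots
\qquad\text{and}\qquad
1+\sum_\alpha\tilde L_\alpha\,u_{\rev(\alpha)}\,c=\cdots f(x_2)f(x_1).
\]
\end{lemma}

\begin{proof}
Given a term of $\sum_\alpha\tilde L_\alpha u_\alpha$, list the elements of
$I_1,\ldots,I_n$ in turn, each set in increasing order. Mark each gap inside a
set with $1$, and mark the gap between $I_k$ and $I_{k+1}$ with the $k$th
letter of $u_\alpha$. This is a bijection onto the nonempty weakly increasing
sequences in which each gap between equal entries is marked $a$ and each other
gap is marked $1$, $a$, or $b$. The product of the marks is $u_\alpha$.
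Runs of entries equal to $j$ contribute $Y_j=x_j(1-x_ja)^{-1}$, so
\[
\sum_\alpha\tilde L_\alpha u_\alpha
=\sum_{r\ge1}\ \sum_{j_1<\cdots<j_r}Y_{j_1}\,c\,Y_{j_2}\,c\cdots c\,Y_{j_r}.
\]
Multiply on the right by $c$ and add $1$. Since $1+Y_jc=f(x_j)$, this gives the
first identity. For the second, do the same after reversing all words, which
fixes $c$ and each $Y_j$.
\end{proof}

\begin{example}
For $\alpha=(2,1)$, the sets $\{1,3\}\le\{3\}<\{4,6\}$ give the term
$x_1\cdot1\cdot(x_3\,a\,x_3)\cdot b\cdot x_4\cdot1\cdot x_6$ of
$Y_1cY_3cY_4cY_6$.
\end{example}

Concatenating the sets is also the idea behind \cite[Theorem 5.12]{LP}. The
commutative cases $a=0$ and $b=0$ of Lemma~\ref{lem:prod} are the generating
functions for columns and rows in \cite[Section 3]{Yel}.

\subsection{Antipode map for $\mQSym$}

\begin{theorem}[{\cite[Theorem 4.8]{Pat}}]\label{thm:L}
For every composition $\alpha$,
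\[
S(\tilde L_\alpha)=\sum_\beta(-1)^{|\beta|}M_{\beta,\omega(\alpha)}\tilde L_\beta.
\]
\end{theorem}

\begin{proof}
Let $\phi$ be the ring automorphism of $\Z\langle a,b\rangle$ with
$\phi(a)=-1-b$ and $\phi(b)=-1-a$. It exchanges $1-ta$ with $1+t+tb$, so
$\phi(f(t))=f(t)^{-1}$. Also $\phi(c)=-c$. By Lemmas~\ref{lem:inv}
and~\ref{lem:prod},
\[
1+\sum_\alpha S(\tilde L_\alpha)\,u_\alpha\,c
=\phi\bigl(\cdots f(x_2)f(x_1)\bigr)
=1-\sum_\beta\tilde L_\beta\,\phi(u_{\rev(\beta)})\,c.
\]
As $\Z\langle a,b\rangle$ has no zero divisors, we may subtract $1$ and remove
the factor $c$ to get
\[
\sum_\alpha S(\tilde L_\alpha)\,u_\alpha
=\sum_\beta(-1)^{|\beta|}\tilde L_\beta\;u_{\omega(\beta)}(1+a,1+b).
\]
Now take the coefficient of $u_\alpha$ using \eqref{eq:M}.
\end{proof}

\subsection{Antipode map for $\MNSym$}

The bialgebra $\MNSym$ has a basis consisting of $1$ and the ribbon functions
$\tilde R_\alpha$. It is dual to $\mQSym$ \cite[Theorem 8.4]{LP}: under the
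pairing $\langle\tilde R_\alpha,\tilde L_\beta\rangle=\delta_{\alpha,\beta}$,
its maps $m,\Delta,\eta,\epsilon$ are the transposes of the maps
$\Delta,m,\epsilon,\eta$ of $\mQSym$.

\begin{theorem}[{\cite[Theorem 4.6]{Pat}}]\label{thm:R}
For every composition $\alpha$,
\[
S(\tilde R_\alpha)=(-1)^{|\alpha|}\sum_\beta M_{\omega(\alpha),\beta}\tilde R_\beta.
\]
\end{theorem}

\begin{proof}
The sum is finite, and by \eqref{eq:M} it defines the transpose of the map in
Theorem~\ref{thm:L}. Transposing \eqref{eq:axiom} shows that this transpose
satisfies \eqref{eq:axiom} in $\MNSym$.
\end{proof}

\begin{example}
For $\alpha=(3,1)$ we have $u_\alpha=aab$ and $u_{\omega(\alpha)}=abb$. From
$(1+a)(1+b)^2=1+a+2b+2ab+bb+abb$ we read off
\[
S(\tilde R_{(3,1)})=\tilde R_{(1)}+\tilde R_{(2)}+2\tilde R_{(1,1)}
+2\tilde R_{(2,1)}+\tilde R_{(1,1,1)}+\tilde R_{(2,1,1)}.
\]
\end{example}

\section{Set-valued and multiset-valued partitions}\label{sec:P}

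\subsection{Generating functions}

Let $P$ be a poset with a bijective labeling $\theta:P\to\{1,\ldots,n\}$. We
identify elements with their labels, write $p\lessdot q$ for covers in $P$, and
reserve $<$ and $>$ for the order on labels. The dual poset $P^*$ carries the
same labeling.

\begin{definition}
A $(P,\theta)$-multiset-valued partition assigns a finite nonempty multiset
$\sigma(p)$ of positive integers to each $p\in P$, so that for $p\lessdot q$ we
have $\sigma(p)\le\sigma(q)$, and $\sigma(p)<\sigma(q)$ if $p>q$. Let
$\hat K_{P,\theta}$ be the sum of $\prod_px^{\sigma(p)}$ over all such
$\sigma$, and let $\tilde K_{P,\theta}$ be the sum over those whose values are
sets.
\end{definition}

The condition on a cover $p\lessdot q$ says exactly that
\begin{equation}\label{eq:lex}
(i,p)\text{ precedes }(j,q)\text{ lexicographically for all }
i\in\sigma(p),\ j\in\sigma(q).
\end{equation}
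If $P$ is a chain whose labels, read upward, have descent composition $\alpha$,
then $\tilde K_{P,\theta}=\tilde L_\alpha$, and $\hat K_{P,\theta}$ is
Patrias's function $\hat L_\alpha$.

\subsection{Antipode}

The lowest degree part of the next theorem is a result of Malvenuto and
Reutenauer; see \cite{Gri}. The case of a chain is \cite[Theorem 5.6]{Pat}.
Compare also \cite[Section 6]{LM}.

\begin{theorem}\label{thm:P}
We have $S(\tilde K_{P,\theta})=\hat K_{P^*,\theta}(-x)$. In particular,
$S(\tilde L_\alpha)=\hat L_{\omega(\alpha)}(-x)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:inv} to $f(t)=(1+tz_1)\cdots(1+tz_n)$, where the $z_p$ are
noncommuting letters. We obtain
\[
\Phi=\prod_{(i,p)}^{\longrightarrow}(1+x_iz_p),
\qquad
S(\Phi)=\prod_{(i,p)}^{\longleftarrow}\ \sum_{k\ge0}(-x_iz_p)^k,
\]
with the factors in increasing and decreasing lexicographic order,
respectively. Encode a term of either product by putting $k$ copies of $i$ in
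$\sigma(p)$ when $z_p^k$ is chosen from the factor $(i,p)$.

Call a word admissible if it contains every letter and, for each $p\lessdot q$,
every $z_p$ lies to the left of every $z_q$. By \eqref{eq:lex}, the terms of
$\Phi$ with admissible words are the set-valued partitions of $(P,\theta)$, and
those of $S(\Phi)$ are the multiset-valued partitions of $(P^*,\theta)$.
Summing over admissible $w$ gives $\sum_w\Phi_w=\tilde K_{P,\theta}$ and
$\sum_wS(\Phi_w)=\hat K_{P^*,\theta}(-x)$. Both sums are finite in each degree,
so the first assertion follows. For the second, the dual of a chain with
descent composition $\alpha$ has descent composition $\omega(\alpha)$.
\end{proof}

\section{The Hopf algebras $\mSym$ and $\MSym$}\label{sec:Sym}

\subsection{Set-valued and weak set-valued tableaux}

The Hopf algebra $\mSym$ consists of the symmetric series in $\mQSym$. A
\emph{set-valued tableau} of shape $\lambda$ has a finite nonempty set in each
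box, with the sets increasing weakly along rows and strictly down columns. The
generating function $\tilde K_\lambda$ of these tableaux is
$\tilde K_{P,\theta}$, where $P$ is the poset of boxes of $\lambda$ and
$\theta$ labels the rows from left to right, starting with the bottom row. The
\emph{stable Grothendieck polynomial} is, in Buch's form \cite{Buc},
\[
G_\lambda=(-1)^{|\lambda|}\tilde K_\lambda(-x).
\]

A \emph{weak set-valued tableau} has a finite nonempty multiset in each box,
with the multisets increasing strictly along rows and weakly down columns. Let
$J_\lambda$ be the generating function of these tableaux. Transposing and
forgetting multiplicities gives
\begin{equation}\label{eq:J}
J_\lambda=\tilde K_{\lambda^t}\Bigl(\frac{x_1}{1-x_1},\frac{x_2}{1-x_2},\ldots\Bigr)
=(-1)^{|\lambda|}G_{\lambda^t}(\bar x),
\qquad\text{where }\bar x_i=\frac{-x_i}{1-x_i}.
\end{equation}

\subsection{The bialternant formula}

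The following formula is well known \cite{IN}. To keep the paper
self-contained, we prove it by the row reduction usually applied to Schur
functions \cite{Pro}. Let $V_n=\prod_{1\le i<j\le n}(x_i-x_j)$.

\begin{proposition}\label{prop:det}
If $\lambda$ has at most $n$ rows, then
\[
V_n\,G_\lambda(x_1,\ldots,x_n)
=\det\bigl(x_j^{\lambda_i+n-i}(1-x_j)^{i-1}\bigr)_{i,j=1}^n.
\]
In particular, $G_\lambda$, $\tilde K_\lambda$, and $J_\lambda$ are symmetric.
\end{proposition}

\begin{proof}
We induct on $n$, the case $n=1$ being clear. Put $y=x_n$ and
$p_i(t)=t^{\lambda_i+n-i}(1-t)^{i-1}$. Erasing every $n$ from a set-valued
tableau leaves one of shape $\nu=(\nu_1,\ldots,\nu_{n-1})$ with
$\lambda_{i+1}\le\nu_i\le\lambda_i$. To go back, we put $\{n\}$ in each box of
$\lambda/\nu$, and we are free to add $n$ to the last box in row $i$ of $\nu$
exactly when $\nu_i>\lambda_{i+1}$. Therefore
\[
G_\lambda(x_1,\ldots,x_n)=\sum_\nu y^{|\lambda|-|\nu|}
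(1-y)^{\#\{i\,:\,\nu_i>\lambda_{i+1}\}}\,G_\nu(x_1,\ldots,x_{n-1}).
\]
Multiply by $V_n=V_{n-1}\prod_{j<n}(x_j-y)$. By induction and linearity in each
row, the result is $y^{\lambda_n}\det(q_i(x_j))_{i,j=1}^{n-1}$, where
\begin{align*}
q_i(t)&=(t-y)\,t^{n-1-i}(1-t)^{i-1}
\Bigl(t^{\lambda_{i+1}}y^{\lambda_i-\lambda_{i+1}}
+(1-y)\sum_{k=\lambda_{i+1}+1}^{\lambda_i}t^ky^{\lambda_i-k}\Bigr)\\
&=(1-y)\,p_i(t)-y^{\lambda_i-\lambda_{i+1}+1}\,p_{i+1}(t)
\end{align*}
by telescoping. Now replace the rows $p_1,\ldots,p_{n-1}$ of the matrix
$(p_i(x_j))$ by $q_1,\ldots,q_{n-1}$. This multiplies its determinant by
$(1-y)^{n-1}$ and makes its last column
$(0,\ldots,0,y^{\lambda_n}(1-y)^{n-1})$. Thus $\det(p_i(x_j))$ also equals
$y^{\lambda_n}\det(q_i(x_j))_{i,j=1}^{n-1}$.
\end{proof}

\subsection{The dual bases}

The Hopf algebra $\MSym$ is $\Sym$ with the basis $\{g_\lambda\}$ of dual
stable Grothendieck polynomials. Another basis $\{j_\lambda\}$ enumerates
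valued-set tableaux. We need only the following facts
\cite[Theorem 9.15 and Proposition 9.25]{LP}, which may be taken as
definitions:
\[
\langle g_\lambda,G_\mu\rangle=\delta_{\lambda,\mu},
\qquad j_\lambda=\omega(g_\lambda).
\]
Here the Schur functions are orthonormal and
$\omega(s_\lambda)=s_{\lambda^t}$. Set
$\tilde j_\lambda=(-1)^{|\lambda|}j_\lambda(-x)$. Recall from
\cite[Chapter 2]{GR} that $S(F)=\omega(F)(-x)$ for symmetric $F$, so that $S$
is a self-adjoint involution.

\section{Antipode formulas for $\mSym$ and $\MSym$}\label{sec:anti}

We begin with the formulas that carry one basis to another.

\begin{theorem}[{\cite[Theorems 8.2 and 8.3]{Pat}}]\label{thm:J}
For every partition $\lambda$,
\begin{itemize}
\item[(a)] $S(\tilde K_\lambda)=J_\lambda(-x)=(-1)^{|\lambda|}\omega(G_\lambda)$,
\item[(b)] $S(G_\lambda)=(-1)^{|\lambda|}J_\lambda
=(-1)^{|\lambda|}\omega(\tilde K_\lambda)$,
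\item[(c)] $S(\tilde j_\lambda)=(-1)^{|\lambda|}g_\lambda$ and
$S(j_\lambda)=g_\lambda(-x)$.
\end{itemize}
\end{theorem}

\begin{proof}
For the poset $P$ of boxes of $\lambda$, the multiset-valued partitions of
$(P^*,\theta)$ decrease strictly along rows and weakly down columns. In $N$
variables, replacing each entry $i$ by $N+1-i$ turns them into the weak
set-valued tableaux. Since $J_\lambda$ is symmetric,
$\hat K_{P^*,\theta}=J_\lambda$, and Theorem~\ref{thm:P} gives
$S(\tilde K_\lambda)=J_\lambda(-x)$. The other equalities follow from this one,
the definitions, and $S(F)=\omega(F)(-x)$.
\end{proof}

It remains to expand $S(G_\mu)$ and $S(\tilde j_\lambda)$ in their own bases. A
\emph{plane partition} of shape $\lambda/\mu$ is a filling with positive
integers that decrease weakly along rows and down columns. A box $(i,j)$ is an
\emph{outer corner} of $\mu$ if adding it to $\mu$ gives a larger partition.

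\begin{definition}[{\cite[Definition 8.6 and Example 8.7]{Pat}}]
A plane partition of shape $\lambda/\mu$ is restricted if its entry at each
outer corner $(i,j)$ of $\mu$ lying in $\lambda$ is at most $i+j-2$, the number
of boxes of $\mu$ in the same row or column. Let $P^\mu_\lambda$ count these
fillings, so that $P^\mu_\mu=1$ and $P^\mu_\lambda=0$ unless
$\mu\subseteq\lambda$.
\end{definition}

Transposition gives $P^{\mu^t}_\lambda=P^\mu_{\lambda^t}$. Moreover, a plane
partition is restricted if and only if
\begin{equation}\label{eq:rows}
\text{for every $i$, the entries in row $i$ are at most }\mu_i+i-1.
\end{equation}
Indeed, the two bounds agree at an outer corner $(i,\mu_i+1)$, and the first
box in any row $i$ of $\lambda/\mu$ lies weakly below an outer corner
$(i',\mu_i+1)$, whose bound is $\mu_i+i'-1\le\mu_i+i-1$.

We obtain a recurrence by letting the row bounds vary, in the spirit of Wachs's
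treatment of flagged Schur functions \cite{Wac}. For vectors
$\mu,h\in\Z_{\ge0}^n$, define the power series
\[
D(\mu,h)=\det\bigl(x_j^{\mu_i+n-i}(1-x_j)^{i-1-h_i}\bigr)_{i,j=1}^n.
\]

\begin{lemma}\label{lem:rec}
Let $\mu$ be a partition with at most $n$ rows, and suppose
$h_{i+1}\le h_i+1$ for all $i<n$. Then
\[
D(\mu,h)=\sum_\pi D(\lambda(\pi),0),
\]
where $\pi$ runs over the plane partitions of all shapes $\lambda(\pi)/\mu$
such that $\lambda(\pi)$ has at most $n$ rows and the entries in row $i$ are at
most $h_i$.
\end{lemma}

\begin{proof}
We induct on $h_1+\cdots+h_n$. If $h=0$, only the empty filling occurs.
Otherwise, let $r$ be the first index at which $h$ attains its maximum, and let
$e_r$ be the $r$th unit vector. Then $h-e_r$ also satisfies the hypothesis.
Applying $1=(1-x_j)+x_j$ in row $r$ gives
\[
D(\mu,h)=D(\mu,h-e_r)+D(\mu+e_r,h).
\]
By induction, the first term accounts for the $\pi$ with no entry $h_r$ in row
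$r$. The remaining $\pi$ are those with $h_r$ in the box $(r,\mu_r+1)$. Let
$E(\mu)$ be the left side of the lemma minus the right side, with $h$ fixed.

Suppose $\mu+e_r$ is not a partition. Then $r>1$ and $\mu_{r-1}=\mu_r$, and
$h_{r-1}<h_r\le h_{r-1}+1$ forces $h_{r-1}=h_r-1$. Rows $r-1$ and $r$ of
$D(\mu+e_r,h)$ are therefore equal. There are also no remaining $\pi$, since
the box above $(r,\mu_r+1)$ would have an entry less than $h_r$. Thus
$E(\mu)=0$.

Suppose $\mu+e_r$ is a partition. Since $h_r$ is the largest bound, deleting
the box $(r,\mu_r+1)$ is a bijection from the remaining $\pi$ to the plane
partitions for $(\mu+e_r,h)$. Thus $E(\mu)=E(\mu+e_r)$.

Iterating, we either reach the first case or find that $E(\mu)=E(\mu+ke_r)$ for
all $k$. As $E(\mu+ke_r)$ has no terms of degree below $k$, we get $E(\mu)=0$
either way.
\end{proof}

\begin{theorem}[{\cite[Theorem 8.8]{Pat}}]\label{thm:G}
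For all partitions $\mu$ and $\lambda$, respectively,
\begin{itemize}
\item[(a)] $S(G_\mu)=(-1)^{|\mu|}\sum_\lambda P^{\mu^t}_\lambda G_\lambda$,
\item[(b)] $S(\tilde j_\lambda)=(-1)^{|\lambda|}\sum_\mu P^\mu_{\lambda^t}\tilde j_\mu$.
\end{itemize}
\end{theorem}

\begin{proof}
Work in $n$ variables, where $n$ is at least the number of rows of $\mu$, and
substitute $\bar x$ for $x$ in Proposition~\ref{prop:det}. Since
$1-\bar x_j=(1-x_j)^{-1}$, the $(i,j)$ entry of the determinant becomes
\[
(-1)^{\mu_i+n-i}\,(1-x_j)^{1-n}\cdot x_j^{\mu_i+n-i}(1-x_j)^{-\mu_i},
\]
while $V_n$ becomes $(-1)^{\binom n2}V_n\prod_j(1-x_j)^{1-n}$. Take
$h_i=\mu_i+i-1$, which satisfies $h_{i+1}\le h_i+1$. Then
\[
(-1)^{|\mu|}G_\mu(\bar x)=\frac{D(\mu,h)}{V_n}
=\sum_\lambda P^\mu_\lambda G_\lambda(x),
\]
where the second equality combines Lemma~\ref{lem:rec}, \eqref{eq:rows}, and
Proposition~\ref{prop:det}. Shapes with more than $n$ rows contribute zero.
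Letting $n$ grow gives the identity in infinitely many variables. Part (a)
follows because $S(G_\mu)=G_{\mu^t}(\bar x)$ by Theorem~\ref{thm:J}(b) and
\eqref{eq:J}.

Since $S$ is self-adjoint, (a) gives
$S(g_\lambda)=\sum_\mu(-1)^{|\mu|}P^{\mu}_{\lambda^t}g_\mu$. Applying
$(-1)^{|\lambda|}S$ to both sides and using
$\tilde j_\nu=(-1)^{|\nu|}S(g_\nu)$ gives (b).
\end{proof}

The determinant for $G_\mu(\bar x)$ in this proof is a special case of the one
that defines Yeliussizov's canonical Grothendieck functions, and the
substitution that produces it also appears in \cite[Section 3]{Yel}.

\begin{example}
The partition $(2,1)$ is its own transpose, and each of its three outer corners
has bound $2$. Hence
\[
S(G_{(2,1)})=-G_{(2,1)}-2G_{(3,1)}-2G_{(2,2)}-2G_{(2,1,1)}-\cdots,
\]
where the omitted shapes have at least five boxes. As a check,
$G_{(2,1)}=s_{(2,1)}-s_{(2,2)}-2s_{(2,1,1)}+\cdots$, so both sides equal
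$-s_{(2,1)}-s_{(2,2)}-2s_{(3,1)}$ through degree four.
\end{example}

\begin{thebibliography}{GKL+95}

\bibitem[BS17]{BS}
C. Benedetti and B. E. Sagan.
Antipodes and involutions.
\emph{J. Combin. Theory Ser. A}, 148:275--315, 2017.

\bibitem[Buc02]{Buc}
A. S. Buch.
A Littlewood--Richardson rule for the $K$-theory of Grassmannians.
\emph{Acta Math.}, 189:37--78, 2002.

\bibitem[FK96]{FK}
S. Fomin and A. N. Kirillov.
The Yang--Baxter equation, symmetric functions, and Schubert polynomials.
\emph{Discrete Math.}, 153:123--143, 1996.

\bibitem[GKL+95]{GKLLRT}
I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh, and J.-Y. Thibon.
Noncommutative symmetric functions.
\emph{Adv. Math.}, 112:218--348, 1995.

\bibitem[GR14]{GR}
D. Grinberg and V. Reiner.
Hopf algebras in combinatorics.
arXiv:1409.8356.

\bibitem[Gri17]{Gri}
D. Grinberg.
Double posets and the antipode of QSym.
\emph{Electron. J. Combin.}, 24(2):P2.22, 2017.

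\bibitem[IMS22]{IMS}
S. Iwao, K. Motegi, and T. Scrimshaw.
Free-fermions and canonical Grothendieck polynomials.
arXiv:2211.05002.

\bibitem[IN13]{IN}
T. Ikeda and H. Naruse.
$K$-theoretic analogues of factorial Schur $P$- and $Q$-functions.
\emph{Adv. Math.}, 243:22--66, 2013.

\bibitem[Len00]{Len}
C. Lenart.
Combinatorial aspects of the $K$-theory of Grassmannians.
\emph{Ann. Comb.}, 4:67--82, 2000.

\bibitem[LM19]{LM}
J. B. Lewis and E. Marberg.
Enriched set-valued $P$-partitions and shifted stable Grothendieck polynomials.
arXiv:1907.10691.

\bibitem[Lot83]{Lot}
M. Lothaire.
\emph{Combinatorics on Words}.
Addison-Wesley, 1983.

\bibitem[LP07]{LP}
T. Lam and P. Pylyavskyy.
Combinatorial Hopf algebras and $K$-homology of Grassmannians.
\emph{Int. Math. Res. Not.}, Art. ID rnm125, 2007.

\bibitem[Pat16]{Pat}
R. Patrias.
Antipode formulas for some combinatorial Hopf algebras.
\emph{Electron. J. Combin.}, 23(4):P4.30, 2016. arXiv:1501.00710.

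\bibitem[PPPS20]{PPPS}
J. Pan, J. Pappe, W. Poh, and A. Schilling.
Uncrowding algorithm for hook-valued tableaux.
arXiv:2012.14975.

\bibitem[Pro89]{Pro}
R. A. Proctor.
Equivalence of the combinatorial and the classical definitions of Schur functions.
\emph{J. Combin. Theory Ser. A}, 51:135--137, 1989.

\bibitem[Wac85]{Wac}
M. L. Wachs.
Flagged Schur functions, Schubert polynomials, and symmetrizing operators.
\emph{J. Combin. Theory Ser. A}, 40:276--289, 1985.

\bibitem[Yel17]{Yel}
D. Yeliussizov.
Duality and deformations of stable Grothendieck polynomials.
\emph{J. Algebraic Combin.}, 45:295--344, 2017.

\end{thebibliography}

\end{document}
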